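# A short proof that relaxation does not preserve double integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreisbeck and Zappale proved that the weak $L^p$ relaxation of a double integral need not be a double integral. We prove this in a few lines, for every bounded domain, every $1<p<\infty$ and every target dimension, with an explicit continuous, $p$-coercive integrand of $p$-growth. We then prove both of their original counterexamples by one half-page argument. The only tools are Jensen's inequality and the weak convergence of periodic oscillations.

## 1. The theorem and its earlier proofs

Throughout, $\Omega\subset\mathbb R^n$ is non-empty, open and bounded, $m\ge1$, and $1<p<\infty$. For $W:\mathbb R^m\times\mathbb R^m\to\mathbb R$ and $u\in L^p(\Omega;\mathbb R^m)$, put

$$
I_W(u)=\int_\Omega\int_\Omega W(u(x),u(y))\,dx\,dy,
\qquad
I_W^{\rm rlx}(u)=\inf\Big\{\liminf_{j\to\infty} I_W(u_j):u_j\rightharpoonup u\text{ in }L^p\Big\}.
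$$

We call a functional a *double integral* if it agrees on simple functions with $I_G$ for some $G:\mathbb R^m\times\mathbb R^m\to\mathbb R$. No symmetry, semicontinuity or growth is required of $G$.

The following is the main result of Kreisbeck and Zappale [KZ]. It confirmed a claim of Pedregal [P], whose argument Bellido and Mora-Corral [BMC] had shown to be incomplete.

**Theorem 1.** *There is a symmetric continuous $W$ satisfying*

$$
c(|\xi|^p+|\zeta|^p)-C\le W(\xi,\zeta)\le C(|\xi|^p+|\zeta|^p+1)
$$

*for some $c,C>0$, such that $I_W^{\rm rlx}$ is not a double integral.*

They obtain it from two specific examples [KZ, Propositions 5.1 and 5.4, Remark 5.6]. Write $\xi=(\xi_1,\xi')\in\mathbb R\times\mathbb R^{m-1}$, and let $\operatorname{dist}_1$ be the $\ell^1$ distance in $\mathbb R^2$.

**Theorem 2.** *Let $K=\{(\pm1,0),(0,\pm1)\}$ or $K=\{(\alpha,\beta):|\alpha|+|\beta|=1\}$, and let*

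$$
W(\xi,\zeta)=\operatorname{dist}_1^p\big((\xi_1,\zeta_1),K\big)+|(\xi',\zeta')|^p,
$$

*where the last term is absent if $m=1$. Then $I_W^{\rm rlx}$ is not a double integral.*

For the first example they also exclude representing integrands that depend on $x$ and $y$ [KZ, Remark 5.3].

### Earlier proofs

Kreisbeck and Zappale treat their two examples separately. They compare a hypothetical integrand $G$ with $W$ and its separately convex envelope, and invoke the theorem that weak lower semicontinuity forces separate convexity. They conclude with Young measure or concentration arguments.

Mora-Corral and Tellini [MT] gave another example, a scalar double well of the form $f(\xi-\zeta)$. Their proof studies optimality conditions for Young measures.

The simplest earlier proof I know is due to Braides [B]; see also [GS, Section 9] for a recent exposition and [M] for an adaptation to homogenization. He takes $\Omega=(0,1)$ and the integrand $f(\xi-\zeta)$, with $f(\pm1)=0$, $f(0)=1$ and $f=+\infty$ elsewhere. He classifies the sequences of finite energy, derives a formula for the relaxation, and shows that no integrand $g(\xi-\zeta)$ represents it. This $f$ does not have $p$-growth. Finite integrands require a further approximation argument, sketched in [B], which does not single out a particular one.

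### What is new

The proofs are new. Each of Sections 3 and 4 proves Theorem 1 on its own.

* Section 3 uses a new example, essentially the square of a single integral. Its relaxation vanishes for an interval of volume fractions but not for all of them, which no polynomial can do.
* Section 4 proves both cases of Theorem 2 at once, in every dimension, using Jensen's inequality.

Neither proof uses Young measures, convex envelopes, a characterization of lower semicontinuity, a general formula for the relaxation, or an approximation of the integrand.

Section 5 covers dependence on $x$ and $y$, and shows that our first example is not an $N$-fold integral for any $N$. It also applies the method to the translation-invariant class of [MT] and [B].

Testing on two-valued functions with varying volume fraction is already done in [KZ] and [B]. The final comparison in Section 4, between $t^2+(1-t)^2$ and $1/2$, also occurs in [B], where the infinite values of $f$ force an exact identity. The new point there is that an identity up to $o((1-t)^2)$ suffices, and that it holds for the finite integrands of [KZ].

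## 2. Two elementary facts

Normalize Lebesgue measure so that $|\Omega|=1$. This only multiplies the functionals by a constant. All sets are measurable, and $e=(1,0,\dots,0)\in\mathbb R^m$.

**A double integral is quadratic in the volume fraction.** If $w\in\mathbb R^m$ and $E\subset\Omega$ has measure $t$, then

$$
I_G(w\mathbf 1_E)=t^2G(w,w)+t(1-t)\big(G(w,0)+G(0,w)\big)+(1-t)^2G(0,0).
\tag{1}
$$

**Oscillating signs disappear in the weak limit.** If $E\subset F\subset\Omega$, the functions $v_j(x)=\mathbf 1_E(x)+\operatorname{sgn}(\sin jx_1)\,\mathbf 1_{F\setminus E}(x)$ satisfy

$$
v_j\rightharpoonup\mathbf 1_E\ \text{ in }L^p,\qquad |v_j|=\mathbf 1_F\ \text{ a.e.}
\tag{2}
$$

The convergence is the Riemann–Lebesgue lemma: if $g$ is bounded, measurable and periodic on $\mathbb R$, then $g(jx_1)$ converges weakly\* in $L^\infty(\Omega)$ to the mean of $g$.

## 3. Proof of Theorem 1

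Split $|\xi|=1+h(\xi)+d(\xi)$, where

$$
h(\xi)=\min\{|\xi|,2\}-1,\qquad d(\xi)=\max\{|\xi|-2,0\},
$$

and set

$$
W(\xi,\zeta)=h(\xi)h(\zeta)+d(\xi)^p+d(\zeta)^p.
\tag{3}
$$

This $W$ is symmetric and continuous. It obeys the growth bounds because $|h|\le1$ and $d(\xi)\le|\xi|\le d(\xi)+2$. Moreover,

$$
I_W(u)=\Big(\int_\Omega h(u)\Big)^2+2\int_\Omega d(u)^p\ \ge 0 .
$$

*If $|E|\le\frac12$, then $I_W^{\rm rlx}(2e\mathbf 1_E)=0$.* Apply (2) with any $F\supset E$ of measure $\frac12$. Then $h(2ev_j)=2\cdot\mathbf 1_F-1$ has integral zero and $d(2ev_j)=0$, so $I_W(2ev_j)=0$.

*However, $I_W^{\rm rlx}(2e)>0$.* By Jensen's inequality, every $u$ satisfies

$$
\int_\Omega|u|=1+\int_\Omega h(u)+\int_\Omega d(u)\le1+I_W(u)^{1/2}+I_W(u)^{1/p}.
$$

If $u_j\rightharpoonup2e$, then $\liminf\int_\Omega|u_j|\ge2$, so $\liminf I_W(u_j)\ge\min\{2^{-2},2^{-p}\}$.

If $I_W^{\rm rlx}$ were a double integral, then by (1), $I_W^{\rm rlx}(2e\mathbf 1_E)$ would be a polynomial in $|E|$ that vanishes on $[0,\frac12]$ but not at $1$. This is impossible. ∎

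## 4. Proof of Theorem 2

We use only the following property of $W$:

$$
W(\xi,\zeta)\ge\big||\xi_1|+|\zeta_1|-1\big|^p,\qquad\text{with equality if }\xi,\zeta\in\{-e,0,e\}.
\tag{4}
$$

The inequality holds because $K$ lies in the $\ell^1$ unit sphere. The equality holds because $K$ contains $(\pm1,0)$ and $(0,\pm1)$.

By (4), a function with values $\pm e$ on a set of measure $t$, and $0$ elsewhere, has energy $t^2+(1-t)^2$. Hence (2), with $E=\emptyset$ and $|F|=\frac12$, gives

$$
I_W^{\rm rlx}(0)\le\tfrac12 .
\tag{5}
$$

Now let $|E|=t=1-s$ with $0<s<2^{-p}$. We claim that

$$
t^2+s^2(1-2s^{1/p})^p\ \le\ I_W^{\rm rlx}(e\mathbf 1_E)\ \le\ t^2+s^2 .
\tag{6}
$$

The upper bound is $I_W(e\mathbf 1_E)$. For the lower bound, let $u_j\rightharpoonup e\mathbf 1_E$, and let $a_j$ and $b_j$ be the averages of $|u_j\cdot e|$ over $E$ and $\Omega\setminus E$. Use (4) and apply Jensen's inequality on each of the four products of these two sets:

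$$
I_W(u_j)\ge t^2|2a_j-1|^p+2ts\,|a_j+b_j-1|^p+s^2|2b_j-1|^p .
$$

Weakly convergent sequences are bounded, so $(a_j,b_j)\to(a,b)$ along a subsequence that realizes $\liminf I_W(u_j)$. Clearly $b\ge0$, and $a\ge1$ by weak convergence. Since $2t\ge1$,

$$
\liminf_{j\to\infty} I_W(u_j)\ge t^2+s\,b^p+s^2|1-2b|^p .
$$

If $b^p\ge s$, the second term is at least $s^2$. Otherwise the third term is at least $s^2(1-2s^{1/p})^p$. This proves (6).

Suppose $I_W^{\rm rlx}$ is a double integral. By (1), $I_W^{\rm rlx}(e\mathbf 1_E)=P(|E|)$ for all $E$, with $P$ a polynomial of degree at most two. By (6), the polynomial

$$
P(1-s)-(1-s)^2-s^2
$$

is $o(s^2)$ as $s\downarrow0$. It has degree at most two, so it is identically zero. Taking $s=1$ gives $I_W^{\rm rlx}(0)=P(0)=1$, which contradicts (5). ∎

## 5. Complements

### Dependence on position, and more variables

Call $J$ an *inhomogeneous $N$-fold integral* if, for all simple $u$,

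$$
J(u)=\int_{\Omega^N}G\big(X,u(x^1),\dots,u(x^N)\big)\,dX,\qquad X=(x^1,\dots,x^N),
$$

where $G(\cdot,\xi^1,\dots,\xi^N)\in L^1(\Omega^N)$ for each fixed $\xi^1,\dots,\xi^N\in\mathbb R^m$. For $N=2$ this includes all integrands allowed in [KZ, Remark 5.3].

**Corollary 3.** *For the integrands of Theorem 2, $I_W^{\rm rlx}$ is not an inhomogeneous double integral. For the integrand (3), it is not an inhomogeneous $N$-fold integral for any $N$.*

*Proof.* We only need a substitute for (1). For $t\in[0,1]$, let $E_k$ be the set of $x\in\Omega$ for which the fractional part of $kx_1$ is less than $t$. Then $\mathbf 1_{E_k}\rightharpoonup^*t$, and in particular $|E_k|\to t$.

For $\sigma\in\{0,1\}^N$, put $|\sigma|=\sum_i\sigma_i$. The indicator function of

$$
\{X\in\Omega^N:\mathbf 1_{E_k}(x^i)=\sigma_i\text{ for all }i\}
$$

converges weakly\* to $t^{|\sigma|}(1-t)^{N-|\sigma|}$. To see this, test against products $\varphi_1(x^1)\cdots\varphi_N(x^N)$ of $L^1$ functions, whose span is dense in $L^1(\Omega^N)$. Therefore, for $J$ as above and $w\in\mathbb R^m$,

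$$
\lim_{k\to\infty}J(w\mathbf 1_{E_k})
=\sum_\sigma t^{|\sigma|}(1-t)^{N-|\sigma|}\int_{\Omega^N}G(X,\sigma_1w,\dots,\sigma_Nw)\,dX=:P(t).
$$

This is a polynomial of degree at most $N$, with $P(0)=J(0)$ and $P(1)=J(w)$.

Suppose $J=I_W^{\rm rlx}$. For the integrand (3) and $w=2e$, Section 3 gives $P=0$ on $[0,\frac12)$ and $P(1)>0$, which is impossible. For the integrands of Theorem 2, take $N=2$ and $w=e$. The bounds (6) pass to the limit and hold for $P(t)$. As before they force $P(0)=1$, contradicting (5). ∎

### Translation-invariant integrands

The argument of Section 3 also gives a short proof of non-representability in the class studied in [MT] and [B]. Take $m=1$, $p=4$ and the double well $W(\xi,\zeta)=((\xi-\zeta)^2-1)^2$. With $v=u-\int_\Omega u$, expanding gives

$$
I_W(u)=\frac12+2\int_\Omega\Big(v^2-\frac14\Big)^2+6\Big(\int_\Omega v^2-\frac14\Big)^2 .
$$

Let $u=\frac34\mathbf 1_E$ and $|E|=t$, so that $v=\frac34(\mathbf 1_E-t)$.

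If $\frac13\le t\le\frac23$, then $|v|\le\frac12$. Using fine stripes on each of $E$ and $\Omega\setminus E$, choose $w_j\rightharpoonup v$ with values $\pm\frac12$. Then $\int_\Omega w_j\to0$, so $I_W(w_j+\int_\Omega u)\to\frac12$. Thus $I_W^{\rm rlx}(u)=\frac12$.

If $0<t<\frac13$, then $v>\frac12$ on $E$. The functional $u\mapsto\frac12+2\int_\Omega\max\{v^2-\frac14,0\}^2$ lies below $I_W$. It is convex and continuous on $L^4$, hence weakly lower semicontinuous, so it also lies below $I_W^{\rm rlx}$. Thus $I_W^{\rm rlx}(u)>\frac12$.

No polynomial in $t$ has both properties, so by (1), $I_W^{\rm rlx}$ is not a double integral.
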